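\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ep}{Ep}
\DeclareMathOperator{\N}{N}

\title{A short proof of the sandwich classification for overgroups of elementary
block-diagonal subgroups in the symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Shchegolev's classification of the subgroups of
$\Sp(2n,R)$ that contain an elementary block-diagonal subgroup $\Ep(\nu,R)$. As in the original
theorem, $R$ is any commutative ring, self-conjugate blocks have size at least 4, and the other
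blocks have size at least 5. The main step shows that every Eichler--Siegel--Dickson transvection
in such an overgroup belongs to the associated form net subgroup. We localize only the natural
module and never the group, so no Noetherian reduction and no control of denominators are needed.
\end{abstract}

\section{Introduction}

Let $R$ be a commutative ring and let $H$ be a subgroup of $\Sp(2n,R)$ containing an elementary
block-diagonal subgroup $\Ep(\nu,R)$ with sufficiently large blocks. Shchegolev \cite{Shch} proved
that $H$ lies in exactly one sandwich
\[
  \Ep(\sigma,\Gamma)\le H\le \N_{\Sp(2n,R)}(\Sp(\sigma,\Gamma)),
\]
where $(\sigma,\Gamma)$ is a form net of ideals. The purpose of this paper is to give a much shorter
proof of this theorem under the same hypotheses.

The model for results of this kind is the theorem of Borewicz and Vavilov \cite{BV} on the general
linear group, in which the sandwiches are indexed by nets of ideals. Vavilov \cite{Vav} treated
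the symplectic group over rings in which $2$ is invertible. Without this assumption a net has to be
supplemented by form parameters in the sense of Bak \cite{Bak}. The general symplectic case was
settled by Shchegolev \cite{Thesis,Shch}, whose thesis also covers even unitary groups. Later
Gvozdevsky \cite{GvLevi,Gv} studied subsystem subgroups in simply laced Chevalley groups, and
\cite{Gv} contains further history. We know of no proof of the following statement other than
Shchegolev's. The terminology is explained in Sections \ref{sec:not} and \ref{sec:prelim}.

\begin{theorem}[Shchegolev]\label{th:main}
Let $R$ be a commutative ring and $\nu$ a unitary equivalence relation with $h(\nu)\ge(4,5)$.
For every subgroup $H$ with $\Ep(\nu,R)\le H\le\Sp(2n,R)$ there is exactly one exact form net of
ideals $(\sigma,\Gamma)\ge[\nu]_R$ such that
\[
  \Ep(\sigma,\Gamma)\le H\le \N_{\Sp(2n,R)}(\Sp(\sigma,\Gamma)).
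\]
\end{theorem}

The net in question records the elementary transvections contained in $H$, and is said to be
associated with $H$. We deduce Theorem \ref{th:main} from a statement about Eichler--Siegel--Dickson
(ESD) transvections, a class of matrices that includes all conjugates of elementary transvections.

\begin{theorem}\label{th:esd}
Let $R$, $\nu$ and $H$ be as in Theorem \ref{th:main}, and let $(\sigma,\Gamma)$ be the form net
associated with $H$. Then every ESD transvection contained in $H$ belongs to $\Sp(\sigma,\Gamma)$.
\end{theorem}

The proof in \cite{Shch} passes to a Noetherian ring and maps $H$ into the symplectic group over
a localization. There it extracts transvections while keeping track of denominators, first in parabolic
subgroups, then at the level of the Jacobson radical, and finally in four case analyses of root
elements. We keep $H$ in $\Sp(2n,R)$ and ask which of its elements preserve a submodule $M$ of the
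natural module together with a quadratic form on $M$. This question is local for trivial reasons.
One criterion, Lemma \ref{l:crit}, answers it for the submodule and the form together, and
a descending induction on a dimension that is at most two finishes the argument. Finally,
$\Sp(\sigma,\Gamma)$ is the stabilizer of a single coset in a matrix ring. This remark replaces the
computations with lengths of rows. It also lets us bypass the second theorem of \cite{Shch}, a
description of the normalizer by congruences, which we neither use nor reprove.

Several ingredients come from earlier work. The general plan of finding the net and then studying root
elements is that of \cite{BV,Vav,Shch}. Producing vectors fixed by a root element from minors goes
back to \cite{BV} and to the decomposition of unipotents \cite{SV}. Conjugating a second time when
the minors degenerate is a device used in \cite{Shch}. Lemmas \ref{l:row} and \ref{l:net} and the
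patching and uniqueness arguments also have counterparts there. Lemma \ref{l:thin} is a form of the
Whitehead--Vaserstein lemma, see \cite{SV}. The coset just mentioned is a quadratic form in Bak's sense
\cite{Bak}, and working with the stabilizer of a linear object in place of a normalizer is close in spirit to
\cite{Gv}. No result of these papers is assumed below.

Sections \ref{sec:not} and \ref{sec:prelim} contain notation and definitions. In Section
\ref{sec:net} we construct the associated net and give a test for normalizing $\Sp(\sigma,\Gamma)$.
Section \ref{sec:extr} treats ESD transvections one block at a time, and Section \ref{sec:end}
completes the proofs of both theorems.

\section{Notations}\label{sec:not}

The ring $R$ is commutative and unital. Matrices are indexed by $I=\{1,\dots,n,-n,\dots,-1\}$, and
$\ep_i=\pm1$ is the sign of $i\in I$. We write $e$ for the identity matrix, $e_{ij}$ for the matrix
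units, $e_i$ for the standard basis of $V=R^{2n}$, and $y_i$ for the coordinates of $y\in V$.
Commutators are $[g,g']=gg'g^{-1}g'^{-1}$. An asterisk in place of an argument stands for a scalar
whose value does not matter.

An equivalence relation $\nu$ on $I$, written $\sim$, is \emph{unitary} if $i\sim j$ implies
$-i\sim-j$. A class $C$ is \emph{self-conjugate} if $C=-C$. Otherwise $C$ and $-C$ are disjoint. The
inequality $h(\nu)\ge(4,5)$ means that self-conjugate classes have at least 4 elements and all other
classes at least 5. We fix such a relation for the whole paper. Given $i,j\in I$, there is
then an index $k\sim i$ with $k\ne\pm i,\pm j$, unless the class of $i$ is $\{\pm i,\pm j\}$.
The span of the vectors $e_i$, $i\in C$, is denoted by $V_C$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Symplectic group.} Put
\[
  \la u,v\ra=\sum_{i\in I}\ep_iu_iv_{-i},\qquad q(v)=\sum_{i>0}v_iv_{-i}.
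\]
The adjoint of a matrix $x$ with respect to $\la\,,\ra$ is given by
$(x^*)_{ij}=\ep_i\ep_jx_{-j,-i}$, and $\Sp(2n,R)=\{g\mid g^*=g^{-1}\}$. For $\alpha\in R$ and
$u,v\in V$ with $\la u,v\ra=0$, the \emph{ESD transvection} $T(u,v,\alpha)\in\Sp(2n,R)$ is the map
\[
  z\longmapsto z+u\la v,z\ra+v\la u,z\ra+\alpha u\la u,z\ra .
\]
It fixes every vector orthogonal to $u$ and $v$. We abbreviate $T(u,v,0)$ to $T(u,v)$. Directly from
the definition,
\begin{gather}
  T(u,v,\alpha)\,T(u,v',\alpha')=T(u,v+v',\alpha+\alpha'+\la v,v'\ra),\label{E1}\\
  g\,T(u,v,\alpha)\,g^{-1}=T(gu,gv,\alpha)\quad\text{for }g\in\Sp(2n,R),\label{E2}\\
  T(u,\xi v)=T(v,\xi u),\qquad T(u,\xi u)=T(u,0,2\xi).\label{E3}
\end{gather}
The \emph{short} and \emph{long elementary transvections} are, respectively,
\begin{align*}
  T_{ij}(\xi)&=e+\xi(e_{ij}-e_{ij}^*)=T(e_i,-\ep_j\xi e_{-j})\qquad(i\ne\pm j),\\
  T_{i,-i}(\alpha)&=e+\alpha e_{i,-i}=T(e_i,0,\ep_i\alpha).
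\end{align*}
They are additive in the parameter, and $T_{ij}(\xi)=T_{-j,-i}(-\ep_i\ep_j\xi)$. For indices with
distinct absolute values, \eqref{E1}--\eqref{E3} give the Steinberg relations
\begin{align}
  [T_{ij}(\xi),T_{jk}(\zeta)]&=T_{ik}(\xi\zeta),\label{S1}\\
  [T_{ij}(\xi),T_{j,-i}(\zeta)]&=T_{i,-i}(2\xi\zeta),\label{S2}\\
  [T_{j,-j}(\alpha),T_{-j,-i}(\xi)]&=T_{j,-i}(\alpha\xi)\,T_{i,-i}(\pm\alpha\xi^2).\label{S3}
\end{align}

\paragraph{Block-diagonal subgroups.} The group $E=\Ep(\nu,R)$ is generated by all $T_{ij}(\xi)$,
short or long, with $i\sim j$ and $\xi\in R$.

\begin{lemma}\label{l:units}
If $j\ne\pm p$, then $e_{jj}$ is a product of matrices $n_{kl}=T_{kl}(1)-e$ with $k\sim l$ and
$k,l\ne\pm p$.
\end{lemma}
\begin{proof}
If $j\sim-j$, then $e_{jj}=n_{j,-j}n_{-j,j}$. Otherwise the class of $j$ contains distinct
indices $j,k,l$ other than $\pm p$, and $e_{jj}=n_{jk}n_{kl}n_{lj}$.
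\end{proof}

\paragraph{Form nets of ideals and their groups.} A \emph{form net} $(\sigma,\Gamma)$ consists of
ideals $\sigma_{ij}$ and additive subgroups $\Gamma_i$ of $R$ such that, for all $i,j,k\in I$,
\begin{gather*}
  \sigma_{ii}=R,\qquad \sigma_{ij}=\sigma_{-j,-i},\qquad \sigma_{ij}\sigma_{jk}\subseteq\sigma_{ik},\\
  2\sigma_{i,-i}\subseteq\Gamma_i\subseteq\sigma_{i,-i},\qquad
  \xi^2\Gamma_j\subseteq\Gamma_i\ \text{ for all }\xi\in\sigma_{ij}.
\end{gather*}
It is \emph{exact} if each $\sigma_{i,-i}$ is generated by $\Gamma_i$ and the ideals
$\sigma_{ik}\sigma_{k,-i}$, $k\ne\pm i$. It is \emph{major}, written $(\sigma,\Gamma)\ge[\nu]_R$, if
$\sigma_{ij}=R$ for $i\sim j$ and $\Gamma_i=R$ for $i\sim-i$. In a major form net the axioms force
$\sigma_{ij}$ and $\Gamma_i$ to depend only on the classes of the indices. Such a net is automatically
exact, because $\sigma_{i,-i}=\sigma_{ik}\sigma_{k,-i}$ for $k\sim i$.

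The group $\Ep(\sigma,\Gamma)$ is generated by the short transvections $T_{ij}(\xi)$,
$\xi\in\sigma_{ij}$, and the long ones $T_{i,-i}(\alpha)$, $\alpha\in\Gamma_i$. The set
$\Sp(\sigma,\Gamma)$ consists of the $g\in\Sp(2n,R)$ such that, for all $i,j$,
\[
  g_{ij}\in\sigma_{ij}\qquad\text{and}\qquad
  S_{i,-i}(g):=\sum_{k>0}g_{ik}(g^{-1})_{k,-i}\in\Gamma_i .
\]
To describe it without coordinates, put $\pi=\sum_{k>0}e_{kk}$ and
\begin{gather*}
  A=\{x\mid x_{ij}\in\sigma_{ij}\text{ for all }i,j\},\qquad \Lambda_0=\{x-x^*\mid x\in A\},\\
  \Lambda=\{x\in A\mid x^*=-x,\ x_{i,-i}\in\Gamma_i\text{ for all }i\}.
\end{gather*}
By the net axioms, $A$ is an $R$-algebra stable under $*$.

\begin{lemma}\label{l:ring}
Let $(\sigma,\Gamma)$ be a major form net.
\begin{enumerate}
\item The $R$-algebra $A$ is generated by $\Ep(\sigma,\Gamma)$.
\item $\Lambda=\Lambda_0+\sum_i\Gamma_ie_{i,-i}$, and $x\Lambda x^*\subseteq\Lambda$ for all $x\in A$.
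\item $\Sp(\sigma,\Gamma)$ is the stabilizer of the coset $\pi+\Lambda$ under conjugation by the group
$A\cap\Sp(2n,R)$. In particular, it is a group.
\item For a generator $t$ of $\Ep(\sigma,\Gamma)$, the matrix $t\pi t^*-\pi$ lies in $\Lambda_0$ if $t$ is
short, and equals $-\ep_i\alpha e_{i,-i}$ if $t=T_{i,-i}(\alpha)$. In particular,
$\Ep(\sigma,\Gamma)\le\Sp(\sigma,\Gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The algebra generated by $\Ep(\sigma,\Gamma)$ lies in $A$ and contains all $e_{jj}$ by Lemma
\ref{l:units}. Hence it contains $\xi e_{ij}=e_{ii}T_{ij}(\xi)e_{jj}$ for $i\ne\pm j$ and
$\xi\in\sigma_{ij}$. It then contains $\xi e_{i,-i}=e_{ik}\cdot\xi e_{k,-i}$ for $\xi\in\sigma_{i,-i}$,
where $k\sim i$, $k\ne\pm i$.

2. The involution $(i,j)\mapsto(-j,-i)$ fixes only the positions $(i,-i)$. So a matrix $x=-x^*$ in $A$
that vanishes at these positions lies in $\Lambda_0$. Together with $e_{i,-i}^*=-e_{i,-i}$ and
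$2\sigma_{i,-i}\subseteq\Gamma_i$, this gives the equality. For the inclusion, note that
$x\Lambda_0x^*\subseteq\Lambda_0$, and that for $\alpha\in\Gamma_j$ the $(i,-i)$ entry of
$x(\alpha e_{j,-j})x^*$ is $\pm x_{ij}^2\alpha\in\Gamma_i$.

3. Let $g\in A\cap\Sp(2n,R)$. Then $g\Lambda g^{-1}=\Lambda$ by part 2. Since $\pi+\pi^*=e$, the matrix
$x=g\pi g^{-1}-\pi\in A$ satisfies $x^*=-x$, and its $(i,-i)$ entry is $S_{i,-i}(g)$. Thus $g$ stabilizes
$\pi+\Lambda$ if and only if $S_{i,-i}(g)\in\Gamma_i$ for all $i$.

4. If $t$ is short, no row of $t$ has non-zero entries in two opposite columns, so
$S_{k,-k}(t)=0$ for all $k$. The long case is immediate.
\end{proof}

We have $S_{p,-p}(g^{-1})=\ep_p\,q(ge_{-p})$, and $\Sp(\sigma,\Gamma)$ is closed under inversion. So
membership can be read off the columns. With $M_p=\bigoplus_i\sigma_{i,-p}e_i=Ae_{-p}$, a symplectic
matrix $g$ satisfies
\begin{equation}\label{eq:col}
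  g\in\Sp(\sigma,\Gamma)\iff ge_{-p}\in M_p\ \text{ and }\ q(ge_{-p})\in\Gamma_p\ \text{ for all }p\in I.
\end{equation}

\section{The form net associated with a subgroup and the normalizer}\label{sec:net}

From now on $E\le H\le\Sp(2n,R)$. For $u\in V$ let $U(u)$ be the set of all transvections
$T(u,v,\alpha)$ that lie in $H$. It is a group by \eqref{E1}.

\paragraph{The associated form net.}

\begin{lemma}\label{l:row}
Let $T(e_p,y,\alpha)\in H$. Then $T(e_p,y_je_j)\in H$ for all $j\ne\pm p$, and $T(e_p,y,\alpha)$ is a
product of elementary transvections lying in $H$.
\end{lemma}
\begin{proof}
The vectors $z$ such that $T(e_p,z,*)\in H$ for some value of $*$ form an additive group. By \eqref{E2}
it is stable under all $T_{kl}(1)$ with $k\sim l$ and $k,l\ne\pm p$. By Lemma \ref{l:units} it is stable
under $e_{jj}$. Thus $T(e_p,y_je_j,*)\in H$.

If the class of $j$ is $\{\pm j,\pm p\}$, then $T(e_p,y_je_j)\in E$. Otherwise choose $k\sim j$ with
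$k\ne\pm j,\pm p$. By \eqref{E1} and \eqref{E2},
\[
  [T_{kj}(1),T(e_p,\xi e_j,*)]=T(e_p,\xi e_k).
\]
Applying this identity twice, the second time with $j$ and $k$ exchanged, gives
$T(e_p,y_je_j)\in H$. Finally $y_{-p}=0$, so $T(e_p,y,\alpha)=T_{p,-p}(*)\prod_{j\ne\pm p}T(e_p,y_je_j)$,
and the long factor lies in $H$ because all the others do.
\end{proof}

\begin{lemma}\label{l:net}
There is a major, hence exact, form net $(\sigma,\Gamma)$ with
\[
  \sigma_{ij}=\{\xi\mid T_{ij}(\xi)\in H\}\quad(i\ne\pm j),\qquad
  \Gamma_i=\{\alpha\mid T_{i,-i}(\alpha)\in H\}.
\]
\end{lemma}
\begin{proof}
These sets are additive groups, $\sigma_{ij}=\sigma_{-j,-i}$, and $\sigma_{ij}=R$ for $i\sim j$.
By \eqref{S1}, $\sigma_{ij}\sigma_{jk}\subseteq\sigma_{ik}$ when $|i|,|j|,|k|$ are distinct.

Let $C\ne D$ be classes. If $i,k\in C$ and $j\in D$ have distinct absolute values, then
$R\sigma_{ij}\subseteq\sigma_{kj}$ and $R\sigma_{kj}\subseteq\sigma_{ij}$. So $\sigma_{ij}$ is an ideal and
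does not change when $i$ is replaced by $k$. The same holds for the second index. Such replacements connect
any two admissible pairs $(i,j),(i',j')\in C\times D$. Indeed, if $D\ne-C$, each index can be moved
anywhere in its class in at most two steps. If $D=-C$, take $k\in C$ different from $i,-j,i',-j'$ and pass
through $(k,j)$ and $(k,j')$.

Thus $\sigma_{ij}$ depends only on the classes of $i$ and $j$, and we use this rule to define it for
$j=\pm i$ too. The inclusion $\sigma_{ij}\sigma_{jk}\subseteq\sigma_{ik}$ is trivial if two of the indices
are equivalent. Otherwise their classes have representatives with distinct absolute values, and it is
already known.

Relation \eqref{S2} with $j\sim i$ gives $2\sigma_{i,-i}\subseteq\Gamma_i$. Let $i\ne\pm j$,
$\xi\in\sigma_{ij}$ and $\alpha\in\Gamma_j$. The commutator \eqref{S3} lies in $H$ and has the form
$T(e_i,\pm\alpha\xi e_j,*)$. By Lemma \ref{l:row} both of its factors lie in $H$, that is,
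$\alpha\xi\in\sigma_{j,-i}$ and $\alpha\xi^2\in\Gamma_i$. The case $i\sim j$, $\xi=1$ shows that
$\Gamma_j\subseteq\sigma_{j,-j}$ and that $\Gamma_j$ depends only on the class of $j$. The latter fact
extends the inclusion $\xi^2\Gamma_j\subseteq\Gamma_i$ to $i=\pm j$. The net is major because $E\le H$.
\end{proof}

We call $(\sigma,\Gamma)$ the form net \emph{associated with} $H$. By construction and Lemma \ref{l:row},
\begin{equation}\label{eq:basis}
  U(e_p)\le\Ep(\sigma,\Gamma)\le H\qquad\text{for all }p\in I.
\end{equation}

\paragraph{The normalizer.}

\begin{proposition}\label{p:norm}
If $a\Ep(\sigma,\Gamma)a^{-1}\le\Sp(\sigma,\Gamma)$ for all $a\in H$, then $H$ normalizes
$\Sp(\sigma,\Gamma)$.
\end{proposition}
\begin{proof}
Part 1 of Lemma \ref{l:ring} gives $aAa^{-1}\subseteq A$ for all $a\in H$, so $H$ normalizes $A$. By part 3
of that lemma, it remains to show that $a(\pi+\Lambda)a^{-1}\subseteq\pi+\Lambda$ for all $a\in H$.

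Put $\Lambda'=a^{-1}\Lambda a$ and $\rho=a^{-1}\pi a-\pi$. Conjugation by $a$ preserves $A$ and commutes
with $*$. Therefore $\rho=-\rho^*\in A$, $\Lambda_0\subseteq\Lambda'$, and $x\Lambda'x^*\subseteq\Lambda'$
for $x\in A$. By hypothesis every $t\in\Ep(\sigma,\Gamma)$ stabilizes
$a^{-1}(\pi+\Lambda)a=\pi+\rho+\Lambda'$, so
\begin{equation}\label{eq:rho}
  (t\pi t^*-\pi)+(t\rho t^*-\rho)\in\Lambda'.
\end{equation}
The map $A\to A/\Lambda'$, $x\mapsto x\rho x^*$, is additive, because
$x\rho y^*+y\rho x^*=x\rho y^*-(x\rho y^*)^*\in\Lambda_0$. Its kernel is a left ideal. By \eqref{eq:rho} and
part 4 of Lemma \ref{l:ring}, the kernel contains $t-e$ for every short generator $t$. So it contains
each $e_{jj}=e_{jk}(T_{kj}(1)-e)$, where $k\sim j$, $k\ne\pm j$. Hence it contains $e$, which means
that $\rho\in\Lambda'$.

Now \eqref{eq:rho} for $t=T_{i,-i}(\alpha)$, $\alpha\in\Gamma_i$, gives $\alpha e_{i,-i}\in\Lambda'$. Thus
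$\Lambda\subseteq\Lambda'$, and $\pi+\Lambda\subseteq\pi+\rho+\Lambda'=a^{-1}(\pi+\Lambda)a$.
\end{proof}

\section{Extraction of transvections}\label{sec:extr}

In this section we fix an index $p$, with class $C$, and a maximal ideal $\m$ of $R$. Put
\[
  X=V_C,\qquad W=V_{-C},\qquad M=M_p=\bigoplus_i\sigma_{i,-p}e_i\supseteq W.
\]
The group $H$ acts on the localized module $V_\m=R_\m^{2n}$, which contains $M_\m$. Our aim is to verify
the conditions \eqref{eq:col} at $\m$ for the ESD transvections in $H$.

\paragraph{Self-conjugate classes.} Here $X=W\subseteq M$ and $\Gamma_p=R$, so only the first condition in
\eqref{eq:col} matters.

\begin{proposition}\label{p:self}
If $C=-C$, then $bX\subseteq M_\m$ for every ESD transvection $b\in H$.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{eq:long}
  c=T(y,0,1)\in H\quad\Longrightarrow\quad y_k^2\,y\in M\ \text{ for all }k\in C.
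\end{equation}
Choose $l\in C\setminus\{\pm k\}$ and put $x=y_ke_k+y_{-k}e_{-k}$. Then $\la y,x\ra=0$, so $cx=x$. By
\eqref{E1} and \eqref{E3}, $T(x,\xi e_{\pm l})\in E$ for all $\xi\in R$. Hence $H$ contains
$cT(x,e_l)c^{-1}=T(x,z)$, where $z=ce_l=e_l\pm y_{-l}\,y$. It also contains
\[
  g=T(x,-z_{-l}e_{-l})\,T(x,z)=T(x,z-z_{-l}e_{-l},*).
\]
This element fixes $e_l$, so $T(e_l,ge_{-k})=gT(e_l,e_{-k})g^{-1}\in H$. Lemma \ref{l:row} gives
$ge_{-k}\in M$, there being no condition on the coordinates $\pm l$. As
$ge_{-k}\equiv\pm y_ky_{-l}\,y\pmod X$, we obtain $y_ky_{-l}\,y\in M$. The same argument applies to
$T_{-l,k}(1)y$ in place of $y$, and gives $y_k(y_{-l}+y_k)y\in M$. Subtraction proves \eqref{eq:long}.

Modulo $\m$ the matrix $b-e$ has rank at most $2<|C|$, so $b_{kr}\notin\m$ for some $k,r\in C$. Let
$s\in C\setminus\{r\}$. If $x$ is one of $e_r$, $e_s$ and $e_r+e_s=T_{sr}(1)e_r$, then $T(x,0,1)\in E$, and
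therefore $T(bx,0,1)\in H$. By \eqref{eq:long}, $bx\in M_\m$ as soon as $(bx)_k\notin\m$. This is the
case for $x=e_r$ and for at least one of the other two vectors. Hence $be_r,be_s\in M_\m$.
\end{proof}

\paragraph{Non-self-conjugate classes: a criterion.} For the rest of the section $C\ne-C$. Then $X$ and $W$
are totally isotropic, dual to each other, and of rank at least 5.

The set $\Gamma_\m=\{\alpha/s^2\mid\alpha\in\Gamma_p,\ s\notin\m\}$ is an additive subgroup of $R_\m$. It
is stable under multiplication by squares and contains $2(\sigma_{p,-p})_\m$. Define
\[
  K=\{g\in H\mid gM_\m\subseteq M_\m\ \text{ and }\ q(gy)-q(y)\in\Gamma_\m\text{ for all }y\in M_\m\}.
\]
This set is closed under multiplication. For $y,y'\in M_\m$ all products $y_{-i}y'_i$ lie in
$(\sigma_{p,-p})_\m$, so
\[
  q(y+y')\equiv q(y)+q(y')+\la y,y'\ra\pmod{\Gamma_\m}.
\]
Consequently, for any $g\in H$ with $gM_\m\subseteq M_\m$, the map
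\[
  d_g\colon M_\m\to R_\m/\Gamma_\m,\qquad d_g(y)=q(gy)-q(y),
\]
is additive, and its kernel is an $R_\m$-submodule. If $g\in\Ep(\sigma,\Gamma)$, then $gM\subseteq M$, and for
$\xi\in\sigma_{i,-p}=\sigma_{p,-i}$ we have $q(g\,\xi e_i)\in\xi^2\Gamma_{-i}\subseteq\Gamma_p$ by
\eqref{eq:col}. So $d_g$ vanishes on generators of $M_\m$, and
\begin{equation}\label{eq:EK}
  \Ep(\sigma,\Gamma)\subseteq K.
\end{equation}

Call $x\in X$ \emph{thin} if $x_l=0$ for some $l\in C$. A \emph{frame} is a triple of thin vectors that are
linearly independent modulo $\m$.

\begin{lemma}\label{l:thin}
Let $x$ be thin. Then $T(x,w)\in E$ for all $w\in W\cap x^\perp$. Moreover, the module $M\cap x^\perp$ is
generated by vectors $y$ with $T(x,y)\in\Ep(\sigma,\Gamma)$.
\end{lemma}
\begin{proof}
Let $x_l=0$, where $l\in C$, and write $w=\lambda e_{-l}+w'$ with $w'_{-l}=0$. By \eqref{E1} and
\eqref{E3}, the group $E$ contains $t=T(e_l,\ep_lw')$ and all $T(x,\xi e_{-l})$. Since $tx=x$ and
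$te_{-l}=e_{-l}+w'$,
\[
  T(x,w)=t\,T(x,e_{-l})\,t^{-1}\,T(x,(\lambda-1)e_{-l})\in E.
\]
The module $M\cap x^\perp$ is generated by $W\cap x^\perp$ and the vectors $\xi e_i$ with $i\notin-C$,
$\xi\in\sigma_{i,-p}$. For the latter we have $T(x,\xi e_i)=\prod_{r\in C}T(e_i,\xi x_re_r)$. The factors are
$T_{i,-r}(\pm\xi x_r)$ for $r\ne i$ and $T_{i,-i}(\pm2\xi x_i)$ for $r=i$. All of them lie in
$\Ep(\sigma,\Gamma)$.
\end{proof}

The next lemma is the heart of the proof. It rests on the fact that $M_\m$ can be regenerated from a
few vectors by the transvections attached to a frame.

\begin{lemma}\label{l:crit}
Let $g\in H$ and let $x_1,x_2,x_3$ be a frame. Suppose that $gx_k\equiv x_k\pmod{\m V}$ and
$U(gx_k)\subseteq K$ for $k=1,2,3$. Then $g\in K$.
\end{lemma}
\begin{proof}
Choose $w_1,w_2,w_3\in W_\m$ with $\la x_k,w_l\ra=\delta_{kl}$. Call $y\in M_\m$ \emph{special} if it is
orthogonal to $x_k,w_k,x_l,w_l$ for some $k\ne l$. Special vectors span $M_\m$. Indeed, any $y\in M_\m$ can be
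written as
\[
  y=y_0+\sum_{k}\la x_k,y\ra w_k+\sum_k\la y,w_k\ra x_k
\]
with $y_0$ orthogonal to all six vectors. Each summand lies in $M_\m$, because $W\subseteq M$,
$\la y,w_k\ra\in(\sigma_{p,-p})_\m$ and $\sigma_{p,-p}X\subseteq M$.

For $y\in M_\m\cap x_k^\perp$ consider the operator
\[
  D_k(y)\colon z\longmapsto x_k\la y,z\ra+y\la x_k,z\ra
\]
on $V_\m$. It is linear in $y$. By Lemma \ref{l:thin}, it is therefore an $R_\m$-linear combination of
operators $t-e$ with $t=T(x_k,y')\in\Ep(\sigma,\Gamma)$. Each such $t$ satisfies
\begin{equation}\label{eq:t}
  t\in K,\qquad gtg^{-1}\in U(gx_k)\subseteq K.
\end{equation}
If $y$ is special, with indices $k\ne l$ as above, then $D_l(y)x_k=0$ and $D_l(y)w_l=y$. Hence
\begin{equation}\label{eq:D}
  D_l(y)D_k(w_l)\,z=\la x_k,z\ra\,y\qquad\text{for all }z\in V_\m.
\end{equation}

By \eqref{eq:t} the module $L=g^{-1}M_\m$ is stable under these elements $t$, and so under all the
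operators $D_k(\cdot)$. It contains $z=g^{-1}w_k$, and $\la x_k,z\ra=\la gx_k,w_k\ra$ is a unit of $R_\m$.
By \eqref{eq:D}, $L$ contains every special vector. Thus $gM_\m\subseteq M_\m$, and $d_g$ is defined.

For $z\in M_\m$, \eqref{eq:t} gives $q(tz)\equiv q(z)$ and $q(gtz)=q(gtg^{-1}\cdot gz)\equiv q(gz)$ modulo
$\Gamma_\m$. So $d_g(tz)=d_g(z)$, that is, $(t-e)M_\m\subseteq\ker d_g$. It follows that $\ker d_g$ contains
every special vector $y=D_l(y)w_l$. Hence $d_g=0$.
\end{proof}

\begin{corollary}\label{c:fix}
If $g\in H$ fixes the three vectors of a frame, then $g\in K$.
\end{corollary}
\begin{proof}
By Lemma \ref{l:crit} it suffices to show that $U(x)\subseteq K$ for every thin $x$. If $x$ is a basis
vector, this follows from \eqref{eq:basis} and \eqref{eq:EK}. So Lemma \ref{l:crit} already shows that $K$
contains every element of $H$ that fixes $X$ pointwise. Now let $x$ be any thin vector, let
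$T(x,y,\alpha)\in H$, and let $w$ be the coordinate projection of $y$ to $W$. Then
$\la x,w\ra=\la x,y\ra=0$ and
\[
  T(x,y,\alpha)=T(x,w)\,T(x,y-w,*).
\]
The first factor lies in $E$ by Lemma \ref{l:thin}. The second one thus lies in $H$, and it fixes $X$
pointwise. Both are in $K$.
\end{proof}

\paragraph{Non-self-conjugate classes: the induction.} For $y\in V$, let $\bar y\in W/\m W$ be the
reduction of the coordinate projection of $y$ to $W$. For $x\in X$, the residue of $\la y,x\ra$ modulo $\m$
depends only on $\bar y$. We need one observation:
\begin{equation}\label{eq:cramer}
  \text{if $\bar f,\bar f'$ are linearly independent, then $X\cap f^\perp\cap f'^\perp$ contains a frame.}
\end{equation}
Indeed, the system $\la f,x\ra=\la f',x\ra=0$ on $X$ has a minor $\Delta\notin\m$, say in columns $r,r'$. For
every other $s\in C$, Cramer's rule gives a solution in $\Delta e_s+Re_r+Re_{r'}$. These $|C|-2\ge3$ solutions
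are thin and independent modulo $\m$. In particular, $X\cap f^\perp$ contains a frame whenever $\bar f\ne0$.

\begin{proposition}\label{p:nonself}
If $C\ne-C$, then every ESD transvection $b=T(u,v,\alpha)\in H$ lies in $K$.
\end{proposition}
\begin{proof}
Let $P$ be the span of $\bar u$ and $\bar v$ over $R/\m$. We use descending induction on $\dim P$. If
$\dim P=2$, then $b$ fixes a frame by \eqref{eq:cramer}, and Corollary \ref{c:fix} applies.

Let $\dim P\le1$. We claim that there is a frame each of whose vectors $x$ has two properties:
\begin{enumerate}
\item[(a)] $bx\equiv x\pmod{\m V}$;
\item[(b)] every $T(bx,y,\beta)\in H$ with $\bar y\notin P$ lies in $K$.
\end{enumerate}
If $P=0$, any frame will do: (a) is clear, and (b) holds by the induction hypothesis. Suppose that
$\dim P=1$. If $\bar u\ne0$, take a frame in $X\cap u^\perp$ and put $f=u$. If $\bar u=0$, take a frame in
$X\cap v^\perp$ and put $f=v+\alpha u$. In both cases $\bar f$ spans $P$. For $x$ in the frame, one of
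$\la u,x\ra$ and $\la v,x\ra$ is zero and the other lies in $\m$, and the definition of $b$ gives
\[
  bx\in x+\m f.
\]
This proves (a). It also shows that $T(bx,y,\beta)$ fixes $X\cap f^\perp\cap y^\perp$ pointwise. So (b) follows
from \eqref{eq:cramer} and Corollary \ref{c:fix}, and the claim is proved.

By Lemma \ref{l:crit}, it remains to show that $U(bx)\subseteq K$ for each $x$ in this frame. Choose
$r\in C$ with $x_r\notin\m$. The vectors $\la x,e_{-r}\ra e_{-s}-\la x,e_{-s}\ra e_{-r}$, for
$s\in C\setminus\{r\}$, lie in $W\cap x^\perp$ and are independent modulo $\m$. So one of them, say $w$, has
$\bar w\notin P$. By Lemma \ref{l:thin},
\[
  T(bx,bw)=b\,T(x,w)\,b^{-1}\in H,
\]
and $\overline{bw}\in\bar w+P$ does not lie in $P$. Now take any $T(bx,y,\beta)\in H$. If $\bar y\notin P$, it
lies in $K$ by (b). If $\bar y\in P$, then (b) applies to both factors of
\[
  T(bx,y,\beta)=T(bx,-bw)\,T(bx,bw+y,*).\qedhere
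\]
\end{proof}

\section{Patching and the proofs of the theorems}\label{sec:end}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{th:esd}]
Let $b\in H$ be an ESD transvection and let $p\in I$. We check the conditions \eqref{eq:col}. By Propositions
\ref{p:self} and \ref{p:nonself}, $be_{-p}\in(M_p)_\m$ for every maximal ideal $\m$. Hence $be_{-p}\in M_p$,
and so $\gamma=q(be_{-p})\in\sigma_{p,-p}$. If $p\sim-p$, then $\gamma\in R=\Gamma_p$. Otherwise consider
\[
  Z=\{s\in R\mid s^2\gamma\in\Gamma_p\}.
\]
This is an ideal, because $\Gamma_p$ is stable under multiplication by squares and contains $2R\gamma$.
Since $q(e_{-p})=0$, Proposition \ref{p:nonself} shows that the image of $\gamma$ in $R_\m$ lies in $\Gamma_\m$.
Clearing denominators, we find an element of $Z$ outside $\m$. This holds for every $\m$, so $Z=R$ and
$\gamma\in\Gamma_p$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{th:main}: existence]
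Let $(\sigma,\Gamma)$ be the form net associated with $H$. It is major and exact, and
$\Ep(\sigma,\Gamma)\le H$. If $a\in H$ and $t$ is a generator of $\Ep(\sigma,\Gamma)$, then $ata^{-1}$ is an
ESD transvection in $H$. By Theorem \ref{th:esd} it lies in $\Sp(\sigma,\Gamma)$. By Proposition
\ref{p:norm}, $H$ normalizes $\Sp(\sigma,\Gamma)$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{th:main}: uniqueness]
Let $(\tau,B)$ be a major form net such that $\Ep(\tau,B)\le H\le\N_{\Sp(2n,R)}(\Sp(\tau,B))$. The first
inclusion gives $B_i\subseteq\Gamma_i$, and $\tau_{ij}\subseteq\sigma_{ij}$ for $i\ne\pm j$. The second gives
$[H,E]\le\Sp(\tau,B)$.

Let $i\not\sim j$, $i\ne-j$ and $\xi\in\sigma_{ij}$. Choose $k\sim j$ with $k\ne\pm i,\pm j$. Then
$T_{ik}(\xi)=[T_{ij}(\xi),T_{jk}(1)]\in\Sp(\tau,B)$, so $\xi\in\tau_{ik}=\tau_{ij}$. Both nets are major and
depend only on classes, so $\tau=\sigma$.

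Let $\alpha\in\Gamma_j$, and choose $i\sim j$ with $i\ne\pm j$. By \eqref{S3} with $\xi=1$, the product
$T_{j,-i}(\alpha)T_{i,-i}(\pm\alpha)$ lies in $\Sp(\tau,B)$. So does its first factor, as
$\alpha\in\sigma_{j,-i}=\tau_{j,-i}$. Hence $T_{i,-i}(\pm\alpha)\in\Sp(\tau,B)$, that is, $\alpha\in B_i=B_j$.
Thus $B=\Gamma$.
\end{proof}

\end{document}
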